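\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\git}{/\!\!/}

\begin{document}
\title{Intersection products on moduli spaces\\ of Artin stacks}
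\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

We determine when the moduli space of a smooth complex Artin stack has an
intersection theory of its own. With rational coefficients, and for
arbitrary reductive stabilizers, this happens exactly when the moduli
space is a rational homology manifold. With integer coefficients, and for
finite stabilizers, it happens exactly when the moduli space is \'etale
locally a product of an affine space and copies of the surface
$x^2+y^3+z^5=0$.

Rational intersection numbers were defined by Mumford on normal surfaces
\cite{mu}, and they exist on the quotient of any smooth variety by a finite
group \cite[Example 8.3.12]{f}. Vistoli isolated the property behind
these constructions, \emph{Alexander duality} \cite{va}, and established it
with rational coefficients for moduli spaces of smooth Deligne-Mumford
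stacks in characteristic zero \cite{v}. Kresch extended this to smooth
stacks with finite stabilizers in any characteristic, as an application of
an intersection theory on the stack that has integer coefficients and
allows infinite stabilizers \cite{kr}. Two questions remain about the
moduli space. Can the denominators be avoided there too? And can the
stabilizers be infinite? Theorems \ref{integral} and \ref{rational}
answer the first for finite stabilizers and the second for rational
coefficients.

For surfaces, the integral statement reflects Brieskorn's theorem that
$E_8$ is the only factorial quotient singularity of dimension two
\cite{br}. In higher dimension factoriality is not enough
(Remark \ref{factorial}). The closest earlier result is topological:
Lange classified the orbifolds whose underlying space is a homology
manifold \cite{la}, and the equivalence of (iii) and (iv) in
Theorem \ref{integral} is a special case of his work. We show that the
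integrality of intersection numbers of algebraic cycles, which on its face
is a weaker condition, already forces the same singularities
(sections \ref{denoms} and \ref{icosa}). The group theory follows the
outline of Lange's proof, with explicit cycles in place of homology
groups. We then construct the integral product on these singular
varieties (section \ref{construct}), using the kind of projector that de
Cataldo and Migliorini attach, with rational coefficients, to a semismall
resolution \cite{dcm}.

For infinite stabilizers, Edidin and Satriano studied products of special
classes of cycles on good moduli spaces \cite{es}. We ask instead for a
product of all cycles. Our proof passes through the partial
desingularization of Kirwan \cite{kw} and Edidin-Rydh \cite{er}. On a
rational homology manifold each step of that procedure behaves like the
blow-up of a smooth center, so duality descends one step at a time
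(section \ref{lower}). Criteria for duality in terms of a resolution, and
the case of a cone over a smooth projective variety, go back to
Kimura \cite{ki}.

These results are narrower in scope than the theory of \cite{kr}, and they
leave two cases open. We do not classify the moduli spaces with integral
duality when the stabilizers are infinite, and we do not treat positive
characteristic.

\section{Definitions and first properties}

\subsection{Alexander duality}

\begin{conv}
The base field is $\C$. Schemes are separated and of finite type,
varieties are integral, and stacks are of finite type with affine
diagonal. Points are closed unless we say otherwise. The ring $\Lambda$
is $\Z$ or $\Q$. We write $A_*T$ for Chow groups with coefficients in
$\Lambda$, and $A^*(T\to X)$ for the bivariant groups of
\cite[Chapter 17]{f} formed with these coefficients. Given $U\to X$ and
$T\to X$, we put $U_T=U\times_XT$.
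\end{conv}

\begin{defn}
A variety $X$ of dimension $n$ satisfies \emph{Alexander duality over}
$\Lambda$ if the map
$$A^j(T\to X)\to A_{n-j}T,\qquad a\mapsto a\cap[X],$$
is bijective for every morphism $T\to X$ and every $j$.
\end{defn}

Smooth varieties satisfy duality over $\Z$ and over $\Q$
\cite[Propositions 17.3.1 and 17.4.2]{f}, and on them bivariant classes
act by refined intersection. By resolution of singularities it follows
that any two bivariant classes commute \cite[Example 17.4.4]{f}, so the
commutativity that is part of the definition in \cite{va} is automatic
here. Duality makes $A_*X$ a commutative ring, with refined products and
with pullbacks along all morphisms to $X$.

Suppose $X$ has quotient singularities, that is, $X$ is the coarse moduli
space of a smooth Deligne-Mumford stack. Then $X$ satisfies duality over
$\Q$ \cite{v}. At each point $x$ it is \'etale locally $V/G$, where
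$G\subset GL(V)$ is finite and \emph{small}, meaning that it contains no
pseudo-reflections. The pair $(V,G)$ is unique up to isomorphism
\cite{pr}. Let $\pi\colon V\to V/G$ be the quotient map. For a cycle $Z$
on an \'etale neighborhood of the origin, let $\pi^*Z$ be the unique
$G$-invariant cycle with $\pi_*\pi^*Z=|G|\,Z$. If $Z$ and $W$ have
complementary dimensions and $x$ is an isolated point of the intersection
of their supports, their \emph{multiplicity} at $x$ is
\begin{equation}
\label{mult}
i_x(Z,W)=\frac{1}{|G|}\,i_0(\pi^*Z,\pi^*W)\in\Q .
\end{equation}

Let $I\subset SU(2)$ be the binary icosahedral group, of order $120$, and
let
$$S=\C^2/I=\{x^2+y^3+z^5=0\}.$$

\begin{thm}
\label{integral}
Let $X$ be a variety with quotient singularities. The following are
equivalent.
\begin{enumerate}
\item $X$ satisfies Alexander duality over $\Z$.
\item On every variety \'etale over $X$, all multiplicities
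{\rm(\ref{mult})} are integers.
\item $X(\C)$ is a homology manifold with integer coefficients.
\item At every point, $X$ is \'etale locally isomorphic to
$\A^s\times S^r$ at the origin, for some $r,s\ge0$.
\end{enumerate}
\end{thm}

Now let $\pi\colon\cX\to X$ be a good moduli space \cite{al}, with $\cX$
smooth and irreducible and $X$ a variety. GIT quotients of smooth
varieties by reductive groups are examples. Over $x\in X$ there is a
unique closed point of $\cX$. Its stabilizer $H$ is reductive and acts on
the normal space $N$ at that point. By the slice theorem
(\cite{lu}, \cite[Theorems 1.2 and 4.12]{ahr}), $(X,x)$ and $(N\git H,0)$
have a common \'etale neighborhood over which $\cX$ and $[N/H]$ become
isomorphic. Write $N=N^H\oplus N_x$ as a representation, and put
$$C_x=N_x\git H,\qquad Y_x=\bP(N_x)\git H=\Proj\cO(C_x).$$
Thus $X$ is locally the product of an affine space and the cone $C_x$.

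\begin{thm}
\label{rational}
Let $X$ be a variety that is the good moduli space of a smooth irreducible
Artin stack. The following are equivalent.
\begin{enumerate}
\item $X$ satisfies Alexander duality over $\Q$.
\item $X(\C)$ is a rational homology manifold.
\item For every $x$, the rational Chow groups $A_kC_x$ vanish for
$k<\dim C_x$.
\item For every $x$, the topological Euler characteristic of $Y_x$ equals
$\dim C_x$.
\end{enumerate}
\end{thm}

\subsection{Splitting a modification}

\begin{lm}
\label{split}
Let $f\colon U\to X$ be a proper birational morphism of varieties, and
suppose that $U$ satisfies duality over $\Lambda$. Then $X$ satisfies
duality over $\Lambda$ if and only if there is a class $c\in A^0(U\to X)$
with $f_*c=1$.
\end{lm}

\begin{proof}
If $X$ satisfies duality, choose $c$ with $c\cap[X]=[U]$. Then
$(f_*c)\cap[X]=[X]$, so $f_*c=1$.

Conversely, let $c$ be given. Necessarily $c\cap[X]=[U]$. For
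$\alpha\in A_*T$, duality on $U$ provides $b\in A^*(U_T\to U)$ with
$b\cap[U]=c\cap\alpha$. The pushforward of $b\cdot c$ along $U_T\to T$
lies in $A^*(T\to X)$, and its value on $[X]$ is
$f_*(c\cap\alpha)=\alpha$. This proves surjectivity.

Suppose $a\cap[X]=0$. Since bivariant classes commute,
$a\cap[U]=c\cap(a\cap[X])=0$. Hence $f^*a=0$, by duality on $U$. Every
class $\beta$ on a scheme over $X$ equals $f_*(c\cap\beta)$, so $a$
annihilates it.
\end{proof}

\begin{cor}
\label{etale}
If $X$ satisfies duality over $\Lambda$, then so does every variety
\'etale over $X$.
\end{cor}

\begin{proof}
Take a resolution $U\to X$, and pull back both $U$ and $c$.
\end{proof}

\section{Integer coefficients}

In this section $\Lambda=\Z$, and we prove Theorem \ref{integral}. The
link of the singular point of $S$ is the Poincar\'e homology sphere, so
(iv) implies (iii). We show that (i) and (iii) each imply (ii), that (ii)
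implies (iv), and that (iv) implies (i).

\subsection{Two sources of denominators}
\label{denoms}

\begin{lm}
Each of the conditions {\rm(i)} and {\rm(iii)} of Theorem \ref{integral}
implies {\rm(ii)}.
\end{lm}

\begin{proof}
Both conditions pass to varieties \'etale over $X$. We may therefore assume
that $X=V'/G$, with $V'$ smooth and a single point above $x$, and that the
supports of $Z$ and $W$ meet only in $x$.

Under (i), choose $b\in A^*(|Z|\to X)$ with $b\cap[X]=Z$. Then
$b\cap[V']$ is a top-dimensional cycle on $\pi^{-1}|Z|$. It is
$G$-invariant and has pushforward $|G|\,Z$, so it equals $\pi^*Z$. Hence
$$|G|\deg(b\cap W)=\deg(b\cap\pi^*W)=i_0(\pi^*Z,\pi^*W).$$
Thus $i_x(Z,W)=\deg(b\cap W)$ is an integer. Under (iii), the same
computation applies to the class $b\in H^*_{|Z|}(X,\Z)$ dual to $Z$.
\end{proof}

Call a small group $G\subset GL(V)$ \emph{integral} if all multiplicities
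at the origin are integers, on all \'etale neighborhoods of the origin in
$V/G$.

\begin{lm}
\label{two}
Let $G\subset GL(V)$ be small and integral.
\begin{enumerate}
\item The group $G$ is perfect.
\item If $G\ne1$ acts freely on $V\setminus\{0\}$, then $\dim V=2$ and $G$
is conjugate to $I$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Let $\chi$ be a nontrivial character, and choose a nonzero polynomial
$\varphi$ with $\varphi(gv)=\chi(g)\varphi(v)$ for all $g$ and $v$. Since
$\pi$ is unramified in codimension one, the divisor of $\varphi$ is
$\pi^*Z$ for a divisor $Z$ with integer coefficients.

Fix $g$ with $\chi(g)\ne1$, let $m$ be its order, and let $\zeta$ be a
primitive $m$th root of unity. Choose $v$ with $\varphi(v)\neq0$, and write
$v=\sum_{a=1}^m v_a$ with $gv_a=\zeta^av_a$. The curve
$\gamma(t)=\sum t^av_a$ passes through the origin only at $t=0$, and
$\gamma(\zeta t)=g\gamma(t)$. So $\pi\gamma(t)=\bar\gamma(t^m)$ for a
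finite morphism $\bar\gamma\colon\A^1\to V/G$. For $W=\bar\gamma_*[\A^1]$
we have $\pi^*W=\frac1m\sum_{h\in G}h_*\gamma_*[\A^1]$, and therefore
$$i_0(Z,W)=\frac1m\ord_0(\varphi\circ\gamma).$$
But $\varphi(\gamma(\zeta t))=\chi(g)\varphi(\gamma(t))$, so this order is
not divisible by $m$. This contradicts integrality.

(ii) By a theorem of Zassenhaus \cite[Theorem 6.2.1]{wo}, a nontrivial
perfect group with a fixed-point-free complex representation is isomorphic
to $I$, and its irreducible fixed-point-free representations have
dimension $2$. If $\dim V>2$, write $V=V_1\oplus V_2$ with both summands
nonzero. The group acts faithfully on each, so $\pi^*[V_j/G]=[V_j]$, and
$i_0(V_1/G,V_2/G)=1/120$. Thus $\dim V=2$. Being perfect, $G$ lies in
$SL(V)$ and is conjugate to $I$.
\end{proof}

\begin{rem}
\label{factorial}
Let $I$ act diagonally on $\C^2\oplus\C^2$. Every \'etale local ring of the
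quotient is factorial, so divisors meet curves with integer multiplicity.
Yet the proof above exhibits two surfaces that meet with multiplicity
$1/120$.
\end{rem}

\subsection{Icosahedral subgroups}
\label{icosa}

Let $G$ be a finite subgroup of the unitary group of $V$. Call a subgroup
$P$ \emph{icosahedral} if it acts as $I$ on a plane $U_P$ and trivially on
$U_P^\perp$. Say that $G$ is \emph{of icosahedral type} if it is a product
of icosahedral subgroups with mutually orthogonal planes. In that case
$V/G\simeq\A^s\times S^r$.

The next lemma appears in \cite{la} with a proof based on the geometry of
the $600$-cell. We use a descent of the kind familiar from Jordan's theorem
on finite linear groups.

\begin{lm}
\label{planes}
The planes of two icosahedral subgroups of a finite unitary group are
either equal or orthogonal.
\end{lm}

\begin{proof}
Let $e_P$ be the orthogonal projection onto $U_P$, and put
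$d(P,Q)=\|(1-e_Q)e_P\|$, using the operator norm. Then $d(P,Q)\le1$, with
equality for orthogonal planes, and $d(P,Q)=0$ only for equal planes.
Suppose the lemma fails, and choose a counterexample $(P,Q)$ with $d(P,Q)$
minimal.

Let $g\in P$ have eigenvalues $e^{\pm\pi i/5}$ on $U_P$. Then
$\|g-1\|=2\sin(\pi/10)<1$ and $g-1=e_P(g-1)$. For $Q'=gQg^{-1}$ we find
$$d(Q',Q)=\|(1-e_Q)ge_Q\|=\|(1-e_Q)e_P(g-1)e_Q\|<d(P,Q)\le1.$$
So $U_{Q'}$ is not orthogonal to $U_Q$, and minimality gives $U_{Q'}=U_Q$.
That is, $g$ preserves $U_Q$. Such elements $g$ generate $P$, because they
form a noncentral conjugacy class and the only nontrivial proper normal
subgroup of $I$ is its center. Hence $U_Q$ is a subrepresentation of $P$.
It must then equal $U_P$ or lie in $U_P^\perp$, a contradiction.
\end{proof}

\begin{pr}
Let $G\subset GL(V)$ be small, and suppose that the stabilizer
$G_v\subset GL(V)$ is integral for every $v\in V$. Then $G$ is of
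icosahedral type. Consequently {\rm(ii)} implies {\rm(iv)} in
Theorem \ref{integral}.
\end{pr}

\begin{proof}
If $(V,G)$ is the local model of $X$ at $x$, then every $(V,G_v)$ is the
local model at some nearby point, since $v$ may be scaled toward $0$. So
the second assertion follows from the first.

We use induction on $|G|$. Multiplicities do not change when one cycle is
multiplied by $V^G$ and the other by the origin of $V^G$. We may therefore
replace $V$ by the complement of $V^G$. Then $G_v$ is a proper subgroup for
each $v\ne0$, so it is of icosahedral type. If all these groups are
trivial, Lemma \ref{two} finishes the proof. Assume that one of them is
not. Then $\dim V\geq 3$, and $G$ contains an icosahedral subgroup.

An icosahedral subgroup $P$ is determined by its plane. Indeed, the
pointwise stabilizer of $U_P^\perp$ is $G_v$ for a general
$v\in U_P^\perp$. This group is of icosahedral type and moves only a plane,
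so it equals $P$. By Lemma \ref{planes}, the icosahedral subgroups
$P_1,\ldots,P_r$ of $G$ have orthogonal planes $U_1,\ldots,U_r$, and
$R=P_1\times\cdots\times P_r$ is normal in $G$. Moreover,
\begin{equation}
\label{fixes}
\text{every element of $G$ that fixes a nonzero vector lies in $R$.}
\end{equation}
It remains to show that $\Gamma=G/R$ is trivial.

Let $K\subset G$ be the subgroup preserving each $U_j$. The normalizer of
$I$ in $GL(2)$ is $\C^*I$, so restriction to $U_1$ defines a homomorphism
$K\to\C^*I/I=\C^*/\{\pm1\}$. By (\ref{fixes}) its kernel is $R$. Hence
$K/R$ is cyclic. If it had even order, some element of $K\setminus R$ would
act on $U_1$ as the scalar $i$. Its product with an element of order $4$ in
$P_1$ would have eigenvalue $1$, contrary to (\ref{fixes}). So $K/R$ has
odd order.

Let $g\in G$ have image of prime order $\ell$ in $\Gamma$. We claim that
$g\in K$. If not, $g$ permutes $\ell$ of the planes cyclically, and we may
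suppose that $U_1$ is among them. On $U_1$ the element $g^\ell$ agrees with
some $h\in P_1$. Then $g'=gh^{-1}$ has $\ell$th power trivial on $U_1$. So
$g'$ fixes $u+g'u+\cdots+g'^{\,\ell-1}u$ for every $u\in U_1$, again
contrary to (\ref{fixes}).

Thus every subgroup of prime order in $\Gamma$ lies in a cyclic group of
odd order. It follows that $|\Gamma|$ is odd and that each Sylow subgroup
has a unique subgroup of prime order, hence is cyclic. By Burnside's
theorem, a group with cyclic Sylow subgroups is solvable. But $\Gamma$ is
perfect by Lemma \ref{two}, so $\Gamma=1$.
\end{proof}

\subsection{The integral product}
\label{construct}

Let $X$ be a variety of dimension $n$ satisfying (iv). We construct a
resolution of $X$ and the class required by Lemma \ref{split}.

Let $\rho\colon\widetilde S\to S$ be the minimal resolution, with
exceptional curves $E_1,\ldots,E_8$ and $E=\bigcup E_j$. Number the curves
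so that each $E_j$ with $j\geq2$ meets exactly one earlier curve. We use
two properties of the diagram $E_8$. The matrix $(E_i\cdot E_j)$ has an
integral inverse $(m^{ij})$. Also, the diagram has no nontrivial
automorphisms, so every local isomorphism respects the numbering.

Let $D_0$ be the exceptional divisor with $D_0\cdot E_j=-1$ for all $j$.
Then $\widetilde S$ is the blow-up of the ideal $J=\rho_*\cO(-D_0)$
\cite[Theorem 12.1]{li}. On $\A^s\times S^r$, let $J_1,\ldots,J_r$ be the
pullbacks of $J$. Their product equals their intersection, and its blow-up
is $\A^s\times\widetilde S^r$. Each $J_b$ is primary for one branch of the
singular locus, and it is determined by the minimal resolution of the
two-dimensional local ring of that branch. Hence the ideals $J_1\cdots J_r$
are compatible with \'etale local isomorphisms and descend to $X$. Blowing
up gives a resolution $f\colon U\to X$ that is \'etale locally
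$\A^s\times\widetilde S^r\to\A^s\times S^r$. Over each local branch of the
singular locus lie eight canonically numbered divisors.

Consider the cycle
$$p=[\Delta]-\sum_{i,j}m^{ij}[E_i\times E_j]
\quad\text{on }\widetilde S\times_S\widetilde S .$$
As a correspondence it is idempotent and annihilates each $[E_j]$. The
scheme $U\times_XU$ has pure dimension $n$, so $A_n(U\times_XU)$ is a group
of cycles, and such cycles glue in the \'etale topology. The local cycles
$[\A^s]\times p\times\cdots\times p$ agree on overlaps, because their
coefficients depend only on the numbering. They define
$P\in A_n(U\times_XU)$. The identities $P\circ P=P$ and $pr_{1*}P=[U]$ hold
because they hold locally.

By duality on $U$, we may regard $P$ as a bivariant class for $pr_1$. For
each $T\to X$ it acts on $A_*U_T$ by $P\beta=pr_{2*}(P\cap\beta)$. This
action is idempotent and satisfies $f_*P\beta=f_*\beta$. It commutes with
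proper pushforward, flat pullback, and Gysin maps in $T$.

\begin{lm}
\label{fiber}
Let $K$ be the function field of a variety over $X$, and let $U_K$ be the
corresponding fiber of $f$. Then $U_K$ has a $K$-rational point. The
operator $P$ annihilates every class of positive dimension on $U_K$ and
every zero-cycle of degree $0$.
\end{lm}

\begin{proof}
Over $\overline K$ the reduced fiber is $E^r$. Partition $E$ into the point
$o=E_1\cap E_2$, the affine line $E_1\setminus\{o\}$, and the affine lines
$E_j\setminus(E_1\cup\cdots\cup E_{j-1})$ for $j\ge2$. Give these cells the
indices $0,1,\ldots,8$. The closures of the product cells form a basis of
$A_*(E^r)$, and $P$ acts factor by factor. The statement about $P$ over
$\overline K$ follows. To obtain it over $K$, it suffices to show that
$A_*U_K\to A_*U_{\overline K}$ is injective.

The cells are defined by incidence with the numbered divisors. So the
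Galois group permutes the product cells and preserves the sum of the
indices. In particular $(o,\ldots,o)$ is rational. An orbit of cells of
dimension $k$ descends to a scheme over a finite extension $K'$ of $K$. This
scheme is the complement of the $k$ divisors at infinity in a $K'$-form of
$(\bP^1)^k$. The automorphism group of that configuration is
$\mathrm{Aff}(1)^k\rtimes S_k$, and torsors under $\mathrm{Aff}(1)$ over a
field are trivial. So the scheme is the Weil restriction of $\A^1$ from an
\'etale $K'$-algebra, which is an affine space over $K'$.

Filtering by the sum of the indices, we see that $A_*U_K$ is generated by
the closures of these affine spaces. Over $\overline K$ their classes
become sums over disjoint sets of basis elements, so they are linearly
independent.
\end{proof}

\begin{lm}
\label{kills}
If $\beta$ is a cycle on $U_T$ with $f_*\beta=0$ as a cycle on $T$, then
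$P\beta=0$ in $A_*U_T$.
\end{lm}

\begin{proof}
Group the components of $\beta$ according to their dimensions and their
images. We may then assume that $T$ is a variety and that all components
have dimension $k$ and dominate $T$. Use induction on $\dim T$.

On the generic fiber, $\beta$ either has positive dimension or is a
zero-cycle of degree $0$. By Lemma \ref{fiber}, $P\beta$ is represented by a
cycle $\beta'$ lying over a proper closed subset of $T$. That subset has
dimension less than $k$, so $f_*\beta'=0$ as a cycle. By induction
$P\beta'=0$, and therefore $P\beta=PP\beta=P\beta'=0$.
\end{proof}

\begin{pr}
Condition {\rm(iv)} of Theorem \ref{integral} implies {\rm(i)}.
\end{pr}

\begin{proof}
By Lemma \ref{fiber}, every subvariety of $T$ is the birational image of a
subvariety of $U_T$. So every cycle $\alpha$ on $T$ is $f_*\beta$ for a
cycle $\beta$ on $U_T$. Define $c\cap\alpha=P\beta$. By Lemma \ref{kills}
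this does not depend on $\beta$. If $\alpha$ is the divisor of a rational
function on a subvariety, we may take for $\beta$ the divisor of the same
function on a birational lift. So $c$ respects rational equivalence.

We now have $c\cap f_*\beta=P\beta$ for all $\beta\in A_*U_T$, and $f_*$ is
surjective. Both $f_*$ and $P$ commute with proper pushforward, flat
pullback, and Gysin maps, so $c$ does too. Thus $c\in A^0(U\to X)$ and
$f_*c=1$, and Lemma \ref{split} applies.
\end{proof}

This completes the proof of Theorem \ref{integral}.

\section{Rational coefficients}

From now on $\Lambda=\Q$, and homology has rational coefficients. We use
three standard facts about complex varieties. A product $X\times\A^s$ is a
rational homology manifold if and only if $X$ is one. The property is
\'etale local. It passes to quotients by finite groups.

\subsection{Cones}

Let $H$ be a reductive group and $M$ a representation. Put $C=M\git H$ and
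$Y=\bP(M)\git H$, and assume that $e=\dim C$ is positive. Let $h$ be the
first Chern class of an ample multiple of $\cO(1)$ on $Y$, and let
$$C'=((C\setminus\{0\})\times\A^1)/\Gm$$
be the weighted blow-up of the vertex.

If $C\setminus\{0\}$ is a rational homology manifold, then so are $Y$ and
$C'$. To see this, let $T=\{\varphi=1\}$ for a homogeneous function
$\varphi$ of degree $m>0$ on $C$. Then $\Gm\times T\to C\setminus\{0\}$ is
\'etale, and the varieties $T/\mu_m$ and $(T\times\A^1)/\mu_m$ cover $Y$
and $C'$ as $\varphi$ varies.

The following is the Chow-K\"unneth generation property, in the
terminology of \cite{bs}.

\begin{lm}
\label{kunneth}
For every scheme $T$, the map $A_*Y\otimes A_*T\to A_*(Y\times T)$ is
surjective.
\end{lm}

\begin{proof}
By excision it is enough to prove this for the pieces of a stratification
of $Y$. We use the Luna strata. For a subgroup $L$, let
$M^{\langle L\rangle}$ be the set of nonzero vectors with closed orbit and
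stabilizer $L$. When nonempty, it is open in $M^L$, and it is a principal
bundle under $W=N_H(L)/L$ over the corresponding stratum of
$C\setminus\{0\}$ (\cite{lu}, \cite[\S I.5]{sc}). So the corresponding
stratum $Y_L$ of $Y$ is the quotient of $M^{\langle L\rangle}$ by a proper
action of $W'=W\times\Gm$.

By \cite[Theorem 3]{eg}, $A_*(Y_L\times T)$ is the equivariant Chow group
$A^{W'}_*(M^{\langle L\rangle}\times T)$, up to a shift of degree. By
excision and homotopy invariance this is a quotient of $A^{W'}_*T$. Finally
$A^{W'}_*T=A^*(BW')\otimes A_*T$, by \cite[Proposition 6]{eg} for the
identity component and by transfer for the group of components.
\end{proof}

\begin{lm}
\label{cyclemap}
If $Y$ is a rational homology manifold and satisfies duality over $\Q$,
then the cycle map $A_*Y\to H_*Y$ is bijective.
\end{lm}

\begin{proof}
By Lemma \ref{kunneth} we can write $[\Delta]=\sum a_i\times b_i$ on
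$Y\times Y$. For $\xi\in H^*Y$ this gives
$\xi\cap[Y]=\sum\langle\xi,\cl a_i\rangle\cl b_i$. So the cycle map is
surjective, by Poincar\'e duality.

Let $u_i\in A^*Y$ satisfy $u_i\cap[Y]=a_i$. The same computation with
bivariant classes, together with their commutativity, gives
$$\alpha=\sum\deg(u_i\cap\alpha)\,b_i\qquad\text{for all }\alpha\in A_*Y.$$
It remains to see that $\deg(u\cap\alpha)=0$ whenever $u\in A^*Y$ and
$\cl\alpha=0$ (compare \cite{to}).

Let $g\colon U\to Y$ be a resolution, and let $U_1\to U\times_YU$ be a
surjection from a smooth projective scheme. The cohomology class of $g^*u$
has the same pullback under the two maps $U_1\to U$. By
\cite[8.2.5]{de} it is $g^*\xi$ for some $\xi\in H^*Y$. Writing
$\alpha=g_*\tilde\alpha$, we obtain
$$\deg(u\cap\alpha)=\langle g^*\xi,\cl\tilde\alpha\rangle
=\langle\xi,\cl\alpha\rangle=0.\qedhere$$
\end{proof}

The stack $[(C\setminus\{0\})/\Gm]$ has finite stabilizers and coarse space
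$Y$, and $C\setminus\{0\}$ is the complement of the zero section in a line
bundle over it. Hence
\begin{equation}
\label{conechow}
A_kC=A_{k-1}Y/(h\cap A_kY)\quad(k\ge1),\qquad A_0C=0.
\end{equation}

\begin{pr}
\label{cone}
Suppose that $C\setminus\{0\}$ is a rational homology manifold and that $Y$
satisfies duality over $\Q$. The following are equivalent.
\begin{enumerate}
\item $C$ is a rational homology manifold.
\item $A_*Y$ is spanned by the classes $h^i\cap[Y]$ with $0\le i<e$.
\item $A_kC=0$ for $k<e$.
\item $Y$ has Euler characteristic $e$.
\end{enumerate}
When they hold, {\rm(ii)} remains true after any extension of the base
field.
\end{pr}

\begin{proof}
By Lemma \ref{cyclemap}, $A_*Y=H_*Y$. In particular $Y$ has no odd homology.
The $e$ classes in (ii) are linearly independent, so (ii) is equivalent to
(iv). It is equivalent to (iii) by (\ref{conechow}).

Condition (i) says that $C\setminus\{0\}$ has the cohomology of $S^{2e-1}$.
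By the Gysin sequence, the even and odd cohomology of $C\setminus\{0\}$ are
the cokernel and the kernel of $h$ on $H^*Y$. So (i) holds if and only if
$H^*Y=\Q[h]/(h^e)$, which is (ii). The last assertion follows from
Lemma \ref{kunneth} by passing to the limit over $T$.
\end{proof}

\subsection{Lowering the stabilizers}
\label{lower}

\begin{pr}
\label{suff}
Condition {\rm(ii)} of Theorem \ref{rational} implies {\rm(i)}.
\end{pr}

\begin{proof}
Let $d$ be the largest dimension of a stabilizer in $\cX$. The points where
it is attained form a closed substack. We use induction on $d$ and, for
fixed $d$, on the number of connected components of this substack. Let
$\cZ$ be one component, with its reduced structure and ideal $\cI$. Let
$Z\subset X$ be its image, which is disjoint from the images of the other
components.

\emph{Step 1: the local picture.}
At a point of $Z$, the slice $(H,N)$ has $\dim H=d$. Write $N=F\oplus M$,
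where $F$ is the subspace fixed by the identity component $H^0$. Then $\cZ$
corresponds to $[F/H]$, so $\cZ$ is smooth. Let $K$ be the kernel of the
action of $H$ on $F$, and let $\Gamma=H/K$, a finite group. Put
$C=M\git K$ and $Y=\bP(M)\git K$. \'Etale locally,
$$X=(F\times C)/\Gamma,\qquad Z=F/\Gamma.$$
In particular $Z$ has quotient singularities, so it satisfies duality
\cite{v}. If $Z=X$ we are done, and this covers the case $d=0$. Assume
then that $e=\dim C=\operatorname{codim}Z$ is positive.

\emph{Step 2: the blow-up.}
Let $f\colon X'=\Proj\bigoplus_m\pi_*(\cI^m)\to X$. By \cite[\S3]{er}, $X'$
is the good moduli space of an open substack $\cX'$ of the blow-up of $\cX$
along $\cZ$, and $f$ is the blow-up of $\pi_*(\cI^m)$ for sufficiently
divisible $m$. Locally, $\cX'$ is the quotient by $H$ of the product of $F$
with the total space of $\cO(-1)$ over $\bP(M)^{ss}$, and
$$X'=(F\times C')/\Gamma .$$
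No semistable point of $\bP(M)$ is fixed by $H^0$. Indeed, $H^0$ would have
to act trivially on the corresponding line, whereas $M^{H^0}=0$. So the
stabilizers of $\cX'$ over $Z$ have dimension less than $d$, and so do those
of $[\bP(M)^{ss}/K]$.

Arbitrarily near the origin of $F$ there are points where $\Gamma$ acts
freely, and near such points $X$ is locally $F\times C$. Hence $C$ is a
rational homology manifold near its vertex, and by scaling it is one
everywhere. It follows that $Y$, $C'$, and $X'$ are rational homology
manifolds. By induction $X'$ and $Y$ satisfy duality. By
Proposition \ref{cone}, the Chow groups of $Y$ over any extension field are
spanned by the powers of $h$.

\emph{Step 3: a projective bundle formula.}
Let $D$ be the exceptional Cartier divisor of $f$, and now let $h$ denote
$c_1(\cO(-D))$. The projection $q\colon D_{\rm red}\to Z$ is a projective
morphism of varieties. Up to nilpotents, its geometric fibers are quotients
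of the varieties $Y$ by finite groups. So every fiber of $q$ over a field is
geometrically irreducible of dimension $e-1$, and its Chow groups are
spanned by the powers of $h$.

Duality on $Z$ gives a bivariant class $q^*$ with $q^*[Z]=[D_{\rm red}]$.
The class $q_*h^iq^*$ lies in $A^{i-e+1}Z$. So it vanishes for $i<e-1$, and
for $i=e-1$ it is a rational number $\delta$, which is positive because $h$
is ample on fibers. We claim that for every $T\to Z$ the map
\begin{equation}
\label{lh}
\bigoplus_{i=0}^{e-1}A_*T\to A_*D_T,\qquad
(\alpha_i)\mapsto\sum h^i\cap q^*\alpha_i,
\end{equation}
is bijective. For injectivity, apply $q_*$, $q_*h$, $q_*h^2$, and so on in
turn. For surjectivity we may assume that $T$ is a variety. On the generic
fiber, $q^*[T]$ is a multiple of the fundamental class, and the multiple is
nonzero because $q_*h^{e-1}q^*[T]=\delta[T]$. So the classes
$h^i\cap q^*[T]$ span the Chow groups of the generic fiber. Noetherian
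induction on $T$ proves the claim.

In the decomposition (\ref{lh}), the kernel of $q_*$ is the sum of the terms
with $i\le e-2$. Therefore multiplication by $h$ gives a bijection
\begin{equation}
\label{hiso}
\ker q_*\longrightarrow A_*D_T/q^*A_*T .
\end{equation}

\emph{Step 4: the splitting.}
Now let $T\to X$ be arbitrary, and let $j\colon D_T\to X'_T$ be the
inclusion. The sequence
$$A_*D_T\to A_*Z_T\oplus A_*X'_T\to A_*T\to0$$
is exact \cite[Example 1.8.1]{f}, and $q_*\colon A_*D_T\to A_*Z_T$ is
surjective. So $f_*$ is surjective, with kernel $j_*(\ker q_*)$. Since
$j^*j_*=-h$, it follows from (\ref{hiso}) that each $\alpha\in A_*T$ has a
unique lift $\beta\in A_*X'_T$ with
$$f_*\beta=\alpha,\qquad j^*\beta\in q^*A_*Z_T .$$
Proper pushforward, flat pullback, and Gysin maps in $T$ preserve both
conditions. Hence $\alpha\mapsto\beta$ is a class $c\in A^0(X'\to X)$ with
$f_*c=1$. By Lemma \ref{split}, $X$ satisfies duality.
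\end{proof}

\subsection{The converse}

\begin{pr}
\label{nec}
Condition {\rm(i)} of Theorem \ref{rational} implies {\rm(iii)}.
\end{pr}

\begin{proof}
Let $C=N\git H=\A^s\times C_x$, of dimension $n$. Let $X_1$ be a common
\'etale neighborhood of $x\in X$ and $0\in C$, with a single point above
$0$. It satisfies duality by Corollary \ref{etale}. Since
$A_kC=A_{k-s}C_x$, it suffices to show that $A_kC=0$ for $k<n$. By
(\ref{conechow}), this group is generated by $\Gm$-stable cycles. Let
$\alpha$ be one of them, and choose $b\in A^{n-k}X_1$ with
$b\cap[X_1]=\alpha|_{X_1}$.

The scaling action extends to a morphism $C\times\A^1\to C$. Put
$B=(C\times\A^1)\times_CX_1$. This scheme is \'etale over $C\times\A^1$,
and its fiber over $0\in\A^1$ is $C$. Over $\Gm$ the morphism $B\to X_1$ is
flat and $\alpha$ is stable. So the classes $b\cap[B]$ and
$(\alpha\times[\A^1])|_B$ agree over $\Gm$. Their difference is supported
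on the fiber over $0$, and is therefore killed by the Gysin map to that
fiber. We obtain $\alpha=b\cap[C]$, where $b$ acts through the constant map
$C\to X_1$. Since $b$ has positive degree, its restriction to a point
vanishes. Hence $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
By Propositions \ref{suff} and \ref{nec}, (ii) implies (i) and (i) implies
(iii). If (ii) holds, then $C_x$ and $Y_x$ are rational homology manifolds.
So $Y_x$ satisfies duality by Proposition \ref{suff}, and
Proposition \ref{cone} gives (iv). If $C_x$ is a point, then $Y_x$ is empty
and (iv) is trivial.

Assume (iii) or (iv). We show by induction on $\dim N_x$ that $X$ is a
rational homology manifold at $x$. If $C_x$ is a point, then $X$ is smooth
at $x$. Otherwise, let $v\in N_x$ be a nonzero vector with closed orbit.
Some homogeneous invariant of positive degree does not vanish at $v$, so by
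Euler's identity $v$ is not tangent to its own orbit. Thus $v$ gives a
nonzero invariant vector in the normal space at $v$. After scaling, $v$
therefore corresponds to a point $x'\in X$ with $\dim N_{x'}<\dim N_x$.

By induction, $C_x\setminus\{0\}$ is a rational homology manifold, and hence
so is $Y_x$. By Proposition \ref{suff}, $Y_x$ satisfies duality.
Proposition \ref{cone} now shows that $C_x$ is a rational homology manifold.
\end{proof}

\subsection{Examples}

Theorem \ref{rational} provides intersection products on varieties that do
not have quotient singularities. Let $C$ be the quotient of the space of
binary quintics by $SL(2)$. Its coordinate ring is minimally generated by
invariants of degrees $4$, $8$, $12$, and $18$, where the square of the last
is a polynomial in the others. So $C$ is a singular cone of dimension $3$
over $\bP(1,2,3)$, which has Euler characteristic $3$. Nonzero closed orbits
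have finite stabilizers, because the zero weight does not occur. Hence $C$
satisfies duality over $\Q$.

On the other hand, the smooth locus of $C$ is simply connected. Indeed,
every $SL(2)$-stable divisor is defined by an invariant and so maps onto a
divisor. The preimage of the smooth locus therefore has complement of
codimension at least two, and the general fiber is connected. By \cite{pr},
the vertex is not a quotient singularity.

Criterion (iv) also excludes products quickly. Let $X$ be the moduli space
of semistable bundles of rank $r$ and degree $d$ on a smooth projective
curve of genus $g\ge2$, and suppose $\gcd(r,d)>1$. Let $x$ be the sum of two
nonisomorphic stable bundles of ranks $r_1$ and $r_2$, and put
$a=r_1r_2(g-1)$. Then $Y_x=\bP^{a-1}\times\bP^{a-1}$ and $\dim C_x=2a-1$, so
duality requires $a^2=2a-1$. This forces $g=r=2$, and in that case $X$ is
smooth \cite{nr}. Thus these moduli spaces satisfy Alexander duality only
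when they are smooth.

\end{document}
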